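\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Sc{{\mathcal S}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\D{{\mathfrak D}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\bs{{\mathfrak s}}
\def\bt{{\mathfrak t}}
\def\CM{Cohen--Macaulay}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
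\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The depth of the Schwartz space of $p$-adic Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50; secondary 13C14, 20C08}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields.
We compute the {\CM} defect of every Bernstein component of the Schwartz space of non-degenerate Hermitian matrices over~$E$.
The Schwartz space of~$\GL_n(E)/U_n$ turns out to be {\CM} if and only if $n\le3$, which settles a problem of Aizenbud and Sayag for these spaces.
The associated modules over affine Hecke algebras are nevertheless always reflexive.
This suffices to extend Hironaka's freeness theorem for spherical functions to all quadratic extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive $p$-adic group and $X$ a spherical $G$-space.
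The \emph{Schwartz space}~$\Sc(X)$ of locally constant, compactly supported functions on~$X$ is a module over the Bernstein centre of~$G$.
Aizenbud and Sayag~\cite{AS1} raised the problem of deciding when this module is {\CM}.
They related this property to the behaviour of multiplicities in families, to the density of orbital integrals and to the freeness of Hecke modules.
They established it in the group case, where it rests on a result of Bernstein, and for~$\GL_2/U_2$.
They expected it for many other spaces, but also found some where it fails.

To our knowledge, the spaces~$\GL_n(E)/U_n$ with~$n\ge3$ have remained undecided.
They are the orbits in the space~$X_n$ of non-degenerate Hermitian matrices, and much of what is known about~$X_n$ points to the {\CM} property.
For unramified~$E/F$, Hironaka~\cite{Hi} showed that the spherical vectors in~$\Sc(X_n)$ form a free module over the spherical Hecke algebra; see \cite{AS3} and~\cite{CZ} for other proofs and variants.
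By work of Feigon--Lapid--Offen~\cite{FLO}, completed by Beuzart-Plessis~\cite{BP}, the multiplicity of an irreducible generic representation is the degree of the base change map.
In particular, it is~$2^n$ for every irreducible unramified principal series.

In this paper we show that the {\CM} property holds precisely for~$n\le3$.
More than that, we determine the difference between dimension and depth for each Bernstein component of~$\Sc(X_n)$.
For the Iwahori-spherical component and~$n\ge2$ it is $\lfloor n/2\rfloor-1$.
What survives for all~$n$ is reflexivity.
In Section~\ref{applications} we deduce from it Hironaka's theorem for arbitrary~$E/F$, including wildly ramified extensions.
We also obtain a sharp vanishing range for $\Ext$~groups.

Our main external input is the functional equation of~\cite{FLO}.
We study Jacquet modules of~$\Sc(X_n)$ as modules over the ring of functions on a torus, in the manner of Sakellaridis~\cite{Sa} and Aizenbud--Sayag~\cite{AS2}.
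The ring~$Z'$ below plays the role of the relative Bernstein centre of Delorme--Harinck--Sakellaridis~\cite{DHS}.
Estimating depth along an orbit filtration and recovering a reflexive module from codimension one are techniques familiar from equivariant topology \cite[Lecture~7]{At},~\cite{AFP}.

\section{The Cohen--Macaulay defect}\label{results}

Let $F$ be a finite extension of~$\mathbb Q_p$ and $E/F$ a quadratic extension, with norm map~$\Nm$ and associated quadratic character~$\eta$ of~$F^\times$.
Representations are smooth and complex.
Parabolic induction, written~$\times$, and Jacquet functors are normalized.

The group~$G_d=\GL_d(E)$ acts on the set~$X_d$ of invertible Hermitian $d\times d$~matrices by~$g\cdot x=gxg^*$.
There are two orbits, each of the form~$G_d/U$ for a unitary group~$U$.
Their Schwartz spaces are the eigenspaces of the involution~$\epsilon$ of~$\Sc(X_d)$ given by multiplication with~$\eta\circ\det$.

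We refer to~\cite{Be} for the theory of Bernstein blocks.
Let $\bs$ be a block with centre~$Z_\bs$, and let $\Pi$ be a finitely generated projective generator of it.
If the component~$V_\bs$ of a representation~$V$ is finitely generated and non-zero, we define its dimension and depth as those of the $Z_\bs$-module~$\Hom(\Pi,V)$.
Here depth means the minimum of the depths at all maximal ideals in the support.
The choice of~$\Pi$ does not matter, for each such generator is a direct summand of a power of any other.
We call $V$ \emph{\CM} if all these modules are {\CM}.

Suppose that $\bt$ is a block of a Levi subgroup inducing to~$\bs$.
Parabolic induction and the Jacquet functor carry finitely generated projective generators of one of these blocks to those of the other.
By the two adjointness theorems, both functors between $\bt$ and~$\bs$ therefore preserve depth and dimension.

A block~$\bs$ of~$G_d$ is given by a multiset of classes~$[\rho]$ of irreducible cuspidal representations modulo unramified twists.
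We write $n_\rho$ for the multiplicity of~$[\rho]$ and $\bar\rho$ for the Galois conjugate of~$\rho$.
We say that $\rho$ is \emph{invariant} if $\bar\rho\cong\rho$; this depends only on~$[\rho]$.

\begin{theorem}\label{main}
The component~$\Sc(X_d)_\bs$ is finitely generated for every block~$\bs$.
If it is non-zero, then
\[
  \dim\Sc(X_d)_\bs-\depth\Sc(X_d)_\bs
  =\sum_{[\rho]\ \mathrm{invariant}}\max\bigl\{0,\lfloor n_\rho/2\rfloor-1\bigr\}.
\]
\end{theorem}

\begin{corollary}\label{classification}
Let $U\subset G_d$ be any unitary group.
Then $\Sc(G_d/U)$ is {\CM} if and only if $d\le3$.
\end{corollary}

The essential case is that of a single invariant class.
Fix an invariant cuspidal representation~$\rho$ of~$G_m$, and let $\bs_n$ be the block of~$G_{mn}$ given by $n$~copies of~$[\rho]$.
By Bushnell--Kutzko~\cite{BK}, it is equivalent to the category of modules over the affine Hecke algebra~$\HH_n$ of type~$\GL_n$, whose parameter~$q$ is a power of~$p$.
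Under these equivalences the Jacquet functor becomes restriction from~$\HH_{a+b}$ to~$\HH_a\otimes\HH_b$.

Recall from~\cite{Lu} that $\HH_n$ is generated by $R=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ and elements $T_1$,~\ldots,~$T_{n-1}$.
Its centre is~$Z=R^{S_n}$.
With $s_i=(i,i+1)$, the elements
\begin{equation}\label{def-tau}
  \tau_i=\alpha_iT_i-(q-1),\qquad \alpha_i=1-x_i,\qquad x_i=z_{i+1}/z_i
\end{equation}
satisfy
\begin{equation}\label{rel-tau}
  \tau_if=s_i(f)\,\tau_i\quad(f\in R),\qquad \tau_i^2=(1-qx_i)(1-qx_i^{-1}).
\end{equation}
After inverting the denominators, the elements~$w_i=(1-qx_i)^{-1}\tau_i$ satisfy the Coxeter relations of~$S_n$.

Let $M_n$ be the $\HH_n$-module corresponding to~$\Sc(X_{mn})_{\bs_n}$.
For the trivial character~$\rho$ of~$E^\times$, it consists of the Iwahori-fixed vectors in~$\Sc(X_n)$.

\begin{theorem}\label{hecke}
The $R$-module~$M_n$ is finitely generated and reflexive of rank~$2^n$, and
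\[
  \pd_RM_n=\max\bigl\{0,\lfloor n/2\rfloor-1\bigr\}.
\]
If $n\ge4$, then neither eigenspace of~$\epsilon$ in~$M_n$ is projective over~$R$.
\end{theorem}

We do not determine the projective dimensions of the two eigenspaces separately.

\begin{remark}
By Frobenius reciprocity, the fibres of~$M_n$ are dual to the spaces of maps from~$\Sc(X_{mn})$ to representations induced from twists of~$\rho$.
Multiplicities thus jump exactly where $M_n$ is not free.
For instance, the proof will show
\[
  \dim\Hom_U\bigl(1\times|\cdot|_E\times|\cdot|_E^{-1}\times1,\;\C\bigr)>8
\]
for every unitary group~$U\subset G_4$.
The generic value is~$8$.
\end{remark}

\section{Parabolic orbits}\label{orbits}

We first record a version of the geometric lemma, cf.~\cite[Sec.~6]{FLO}.
Let $G_k\times G_k$ act on~$G_k$ by~$(g,g')\cdot y=gyg'^*$.

\begin{lemma}\label{filtration}
The Jacquet module of~$\Sc(X_{a+b})$ with respect to~$G_a\times G_b$ has an increasing filtration indexed by~$0\le k\le\min\{a,b\}$.
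Its $k$-th quotient is parabolically induced from the representation
\[
  \Sc(X_{a-k})\otimes\Sc(G_k)\otimes\Sc(X_{b-k})
\]
of~$(G_{a-k}\times G_k)\times(G_k\times G_{b-k})$.
The embeddings of~$\Sc(X_a)\otimes\Sc(X_b)$ obtained for~$k=0$ are associative and compatible with~$\epsilon$.
\end{lemma}

\begin{proof}
Let $P$ be the block upper triangular parabolic subgroup.
The matrices whose lower right $b\times b$~block has corank at most~$k$ form a $P$-stable open subset.
If the corank is exactly~$k$, then the matrix is $P$-conjugate to
\[
  x'\oplus\begin{pmatrix}0&y\\y^*&0\end{pmatrix}\oplus x''
  \qquad\text{with}\quad(x',y,x'')\in Y=X_{a-k}\times G_k\times X_{b-k}.
\]
The quotient of this stratum by the unipotent radical of~$P$ is $(G_a\times G_b)\times^QY$, where $Q$ is a parabolic subgroup acting on~$Y$ through the indicated Levi factor.

Integration along the fibres identifies the Jacquet module of the stratum with the stated representation, up to a twist of~$\Sc(Y)$ by a positive character.
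This character is trivial on the stabilizers of points of~$Y$ \cite[Prop.~4.3.2]{LR}.
We can therefore remove it by multiplying with a positive function on~$Y$.
For~$k=0$ that function is a product of powers of $|\det x'|$ and~$|\det x''|$, so the last assertion follows from Fubini's theorem.
\end{proof}

The Bernstein support of~$\Sc(G_k)$ consists of pairs of Galois conjugate cuspidal data.
Hence we have inclusions~$M_a\otimes M_b\subset M_{a+b}$ such that
\begin{equation}\label{support}
  M_{a+b}/(M_a\otimes M_b)\ \text{ is supported on }\bigcup_{i\le a<j}\{z_i=z_j\}.
\end{equation}
For~$a=1$ only the terms $k=0$ and~$k=m$ contribute, because $\rho$ is cuspidal.
The $[\rho]$-component of~$\Sc(G_m)$ corresponds to~$\Delta=\C[z_1^{\pm1},z_2^{\pm1}]/(z_1-z_2)$.
So for~$n\ge2$ there is an exact sequence
\begin{equation}\label{sequence}
  0\to M_1\otimes M_{n-1}\to M_n\to Q_n\to0,
\end{equation}
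where $Q_n$ is induced from~$\Delta\otimes M_{n-2}$.
As an $R$-module, $Q_n$ has a filtration with $n-1$~quotients, each obtained from~$\Delta\otimes M_{n-2}$ by permuting the variables.

Next we state what we need from~\cite{FLO}.
Let $\D$ be the set of cuspidal representations~$\sigma$ of~$\GL_m(F)$ whose base change~$\BC(\sigma)$ lies in~$[\rho]$.
The group~$\Xi$ of characters of~$F^\times/\Nm(\OO_E^\times)$ acts transitively on~$\D$ by twisting.
This makes $\D$ a smooth affine curve, possibly disconnected.
Base change is an \'etale double covering
\[
  z\colon\D\to\C^\times=\operatorname{Spec}\HH_1
\]
with deck transformation~$\sigma\mapsto\eta\sigma$, see~\cite[Ch.~1, Sec.~6]{AC}.
If $z(\sigma_1)\ne z(\sigma_2)$, then by Lemma~\ref{filtration} any map $\Sc(X_m)\otimes\Sc(X_m)\to\BC(\sigma_1)\otimes\BC(\sigma_2)$ determines a map $\Sc(X_{2m})\to\BC(\sigma_1)\times\BC(\sigma_2)$, its \emph{open period}.

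\begin{theorem}[Feigon--Lapid--Offen {\cite[Thms.~0.2, 6.1 and~12.4]{FLO}}]\label{flo}
\mbox{}
\begin{enumerate}
\item Let $\pi$ be an irreducible, essentially square-integrable representation of~$G_d$.
Then $\Hom(\Sc(X_d),\pi)$ has dimension~$2$ if $\bar\pi\cong\pi$, and it vanishes otherwise.
\item There are maps~$\lambda_\sigma\colon\Sc(X_m)\to\BC(\sigma)$ for~$\sigma\in\D$ such that $\lambda_\sigma$ and~$\lambda_{\eta\sigma}$ are linearly independent.
For~$\mu\in\Xi$, the map~$\lambda_{\mu\sigma}$ is proportional to $\phi\mapsto\lambda_\sigma\bigl((\mu\circ\det)\,\phi\bigr)$.
\item There is an~$e\in\{0,1\}$, depending only on~$m$, such that for generic~$(\sigma_1,\sigma_2)$ the open periods of $\lambda_{\sigma_1}\otimes\lambda_{\eta^e\sigma_2}$ and~$\lambda_{\sigma_2}\otimes\lambda_{\eta^e\sigma_1}$ agree up to an intertwining isomorphism.
\end{enumerate}
\end{theorem}

For~$m=1$ the map~$\lambda_\sigma$ is integration against~$\sigma$, and $e=1$.
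In that case part~(3) comes down to the fact that the regularized integral $\int_E\xi(a+b\Nm u)\,du$ is a constant multiple of~$\eta(ab)\,\xi(a)\,|a/b|$, for generic~$\xi\in\Xi$.

A uniformizer in the centre of~$G_m$ shifts the valuation of~$\det x$ on~$X_m$.
Any cuspidal component of~$\Sc(X_m)$ is therefore free over the Laurent polynomial ring in this element.
By part~(1), the component vanishes for non-invariant classes, and $M_1$ is free of rank~$2$ over~$\HH_1$.
By part~(2), the eigenspaces of~$\epsilon$ in~$M_1$ have rank~$1$, and the lines~$\C\lambda_\sigma$ depend algebraically on~$\sigma$.
We normalize the~$\lambda_\sigma$ to be~$1$ on a generator of the $+1$-eigenspace.
This identifies $M_1$ with the coordinate ring~$\OO(\D)$, and $\epsilon$ with translation by~$\eta$.

We identify the submodule~$M_1^{\otimes n}\subset M_n$ with
\[
  R'=\OO(\D^n)
\]
in such a way that evaluation at~$(\sigma_1,\dots,\sigma_n)$ is $\bigotimes_i\lambda_{\eta^{e(i-1)}\sigma_i}$.
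Then $z_i=z(\sigma_i)$, and $\epsilon$ acts on~$R'$ by simultaneous translation by~$\eta$.
By \eqref{support} and~\eqref{sequence}, $M_n$ is finitely generated and $M_n/R'$ is torsion.
In particular, $M_n$ has rank~$2^n$.

Let $\hat R$ be the completion of~$R$ at a maximal ideal.
Then $\hat R'=\hat R\otimes_RR'$ is a product of $2^n$~copies of~$\hat R$.
We call them \emph{sheets} and label them by the corresponding points of~$\D^n$.

\begin{proposition}\label{rank-one}
There are~$c\in\OO(\D^2)$ and~$\nu\in\Xi$ with the following properties.
\begin{enumerate}
\item For all~$n$ and~$f\in R'$ one has $\tau_if=c(\sigma_i,\sigma_{i+1})\,s_i(f)$.
\item We have $z(\nu\sigma)=q^{\pm1}z(\sigma)$, and $c(\sigma_1,\sigma_2)=0$ if and only if $\sigma_2=\nu\sigma_1$ or~$\sigma_1=\eta\nu\sigma_2$.
\item The $R$-module~$M_2$ is projective, and $M_2=\HH_2R'$.
After completion at a point~$z_1=z_2=z(t)$, it is generated by~$\hat R'$ and an element~$v/(z_1-z_2)$.
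Here $v\in\hat R'$ is a unit on the sheets $(t,\eta t)$ and~$(\eta t,t)$, and it vanishes on the other two.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=2$ and drop the index~$i=1$.
By~\eqref{sequence} we have $M_2/R'\cong R/(\alpha)$.
Hence $\alpha M_2\subset R'$, and $\tau R'\subset R'$ by~\eqref{def-tau}.
At any point~$\sigma\in\D^2$ where $\alpha\ne0$, the evaluation~$\ev_\sigma$ extends to~$M_2$.

For generic~$\sigma$, Theorem~\ref{flo}\,(3) says that $\ev_\sigma$ and~$\ev_{s\sigma}$ factor through the same two-dimensional quotient of~$M_2$.
Comparing weights, we see that $\ev_\sigma\circ\tau$ is a multiple of~$\ev_{s\sigma}$.
Thus $\tau f=c\,s(f)$ with~$c=\tau(1)$.
Since $\tau$ commutes with~$\epsilon$, the function~$c$ is invariant under~$(\eta,\eta)$.
This gives~(1) for all~$n$, as $R'\subset M_1^{\otimes(i-1)}\otimes M_2\otimes M_1^{\otimes(n-i-1)}\subset M_n$.

The essentially square-integrable representations in~$\bs_2$ are invariant.
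They correspond to the one-dimensional $\HH_2$-modules with~$x=x_0$, for one~$x_0\in\{q,q^{-1}\}$.
Fix a weight with~$x=x_0$.
The functionals on~$M_2$ of this weight have as basis the evaluations at four points of~$\D^2$.
By~\eqref{def-tau}, such a functional is a homomorphism to the one-dimensional module if and only if it vanishes on~$\tau M_2$.
So Theorem~\ref{flo}\,(1) implies that $c$ vanishes at exactly two of the four points.

By Theorem~\ref{flo}\,(2), the set of these zeros is stable under the diagonal action of~$\Xi$.
This action has two orbits on~$\{x=x_0\}$.
Hence $c$ vanishes on one orbit~$\{\sigma_2=\nu\sigma_1\}$ and nowhere on the other,~$\{\sigma_2=\eta\nu\sigma_1\}$.
By~\eqref{rel-tau},
\begin{equation}\label{norm-c}
  c\,s(c)=(1-qx)(1-qx^{-1}).
\end{equation}
The right-hand side has only simple zeros, so at each of them exactly one of $c$ and~$s(c)$ vanishes.
This proves~(2).

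For~(3) it suffices to complete at a point~$z_1=z_2=z(t)$, since $M_2=R'$ away from~$\alpha=0$.
Let $f\in\hat R'$ be the idempotent of the sheet~$(t,\eta t)$.
Then
\[
  \alpha Tf=(q-1)f+c\,s(f),
\]
and $c$ is a unit by~\eqref{norm-c}.
Multiplication by~$\alpha$ induces a map from the cyclic module~$\hat M_2/\hat R'$ to~$\hat R'/\alpha\hat R'$.
It takes $Tf$ to a unimodular vector, so $Tf$ generates~$\hat M_2/\hat R'$.
It follows that $\hat M_2$ is generated by~$Tf$ and the three idempotents other than~$f$.
Having rank~$4$, it is free.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{hecke}}\label{proof}

We use the standard fact that a finitely generated module~$M$ over a regular domain is reflexive if and only if $\depth M_\p\ge\min\{2,\hgt\p\}$ for all primes~$\p$.
It is then the intersection of its localizations at the primes of height one.
Consequently, a reflexive submodule of a torsion-free module is everything if the quotient is supported in codimension at least two.

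Set $M_n'=\HH_nR'\subset M_n$ and~$Z'=(R')^{S_n}$.
We begin with four lemmas.

\begin{lemma}\label{localization}
Let $\p\subset R$ be a prime ideal.
Call $i$ and~$j$ equivalent if $z_i-q^kz_j\in\p$ for some~$k\in\ZZ$, and let $n_1$,~\ldots,~$n_r$ be the sizes of the classes.
Then $r\ge n-\hgt\p$.
Moreover, for some~$w\in S_n$ a product of~$\tau_i$'s induces a $w$-semilinear isomorphism
\[
  (M_n)_\p\to(M_n)_{w\p}=(M_{n_1}\otimes\dots\otimes M_{n_r})_{w\p}.
\]
\end{lemma}

\begin{proof}
The ideal~$\p$ contains $n-r$ independent linear forms, which gives the inequality.
If $i$ and~$i+1$ are inequivalent, then $\tau_i\colon(M_n)_\p\to(M_n)_{s_i\p}$ is bijective by~\eqref{rel-tau}.
By such steps we can make the classes into intervals.
Now apply~\eqref{support}.
\end{proof}

\begin{lemma}\label{torsion-free}
The module~$M_n$ is torsion-free, and $M_n/M_n'$ is supported in codimension at least two.
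If $M_n$ is reflexive, then it is stable under multiplication by~$Z'$ inside the total ring of fractions of~$R'$.
\end{lemma}

\begin{proof}
If $\hgt\p\le1$, then all classes in Lemma~\ref{localization} have at most two elements.
By Proposition~\ref{rank-one}\,(3), $(M_n)_\p$ is free and equal to~$(M_n')_\p$.
Induction and~\eqref{sequence} show that all associated primes of~$M_n$ have height at most one.
The first two claims follow.

By Proposition~\ref{rank-one}\,(1), multiplication by~$Z'$ commutes with~$\HH_n$.
It therefore preserves $M_n'$, and also the reflexive hull of~$M_n'$.
If $M_n$ is reflexive, then it is this hull.
\end{proof}

\begin{lemma}\label{diagonal}
The module~$M_n$ is free at every point~$\m$ with~$z_1=\dots=z_n$.
\end{lemma}

\begin{proof}
We localize everything at~$\m\cap Z$ without changing notation.
Then $R$ is local, and $\HH_n$ contains the elements~$w_i$.
Since
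\[
  T_i=q-(1-qx_i)\,\alpha_i^{-1}(1-w_i),
\]
the algebra~$\HH_n$ is generated by~$R$ and the divided differences~$\alpha_i^{-1}(1-w_i)$.
So it is the nil-Hecke algebra~$\End_Z(R)$, cf.~\cite{De}.
It contains
\[
  \partial=\delta^{-1}\sum_{w\in S_n}\sgn(w)\,w,\qquad \delta=\prod_{i<j}(z_i-z_j),
\]
where $S_n$ is generated by the~$w_i$, and $\partial\HH_n=\Hom_Z(R,Z)=\partial R$.
By Morita theory, $M_n'\cong R\otimes_Z\partial M_n'$, and we have $\partial M_n'=\partial R'$.

The~$w_i$ preserve~$R'$.
Multiplication by~$\delta$ identifies $\partial R'$ with the sign-isotypic part of~$R'$, which is a direct summand of a free $Z$-module.
Hence $M_n'$ is free over~$R$, and $M_n=M_n'$ by Lemma~\ref{torsion-free}.
\end{proof}

The next lemma is responsible for the loss of depth.
Let $n\ge3$ and~$t\in\D$.
We complete at a point with
\begin{equation}\label{nested}
  z_1=z_n=z(t)\qquad\text{and}\qquad z_j\ne z(t)\quad\text{for $1<j<n$.}
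\end{equation}
Let $N$ be the $\hat R$-module obtained by extension of scalars from~$M_{n-2}$, placed in the variables $z_2$,~\ldots,~$z_{n-1}$.
Assume that $M_{n-2}$ is reflexive.
By Lemma~\ref{torsion-free}, $N$ is then a module over the finite $\hat R$-algebra~$B$ generated by the symmetric functions of $\sigma_2$,~\ldots,~$\sigma_{n-1}$.
Define
\[
  \phi_t=\prod_{1<j<n}c(\sigma_j,\sigma_n)\in B,
\]
where $\sigma_n$ is the function of~$z_n$ given by the branch of~$\D$ through~$t$.
Define $\phi_{\eta t}$ likewise.
According to Proposition~\ref{rank-one}\,(2), on a sheet~$(\sigma_2,\dots,\sigma_{n-1})$
\begin{equation}\label{zeros}
  \begin{aligned}
    \phi_t\ \text{is a non-unit}&\iff\text{some }\sigma_j\in\{\nu^{-1}t,\ \eta\nu t\},\\
    \phi_{\eta t}\ \text{is a non-unit}&\iff\text{some }\sigma_j\in\{\eta\nu^{-1}t,\ \nu t\}.
  \end{aligned}
\end{equation}
The two sets on the right are disjoint.

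\begin{lemma}\label{koszul}
In this situation $\hat M_n\cong N^2\oplus C$, where $C$ is the part of~$\hat M_n$ lying on the sheets with~$\{\sigma_1,\sigma_n\}=\{t,\eta t\}$.
There is an exact sequence of $B$-modules
\begin{equation}\label{presentation}
  0\longrightarrow N\xrightarrow{(z_1-z_n,\ \phi_t,\ \phi_{\eta t})}N^3\longrightarrow C\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta=z_1-z_n$.
The completion~$L$ of~$M_1\otimes M_{n-2}\otimes M_1$ is~$N^4$, with one summand for each choice of $\sigma_1$,~$\sigma_n\in\{t,\eta t\}$.
By \eqref{support} and~\eqref{nested}, $\hat M_n/L$ is supported on~$\{\beta=0\}$.

Proposition~\ref{rank-one}\,(1) shows that $\theta=\tau_{n-1}\cdots\tau_2$ acts by
\[
  (\theta f)(\sigma_1,\dots,\sigma_n)
  =f(\sigma_1,\sigma_n,\sigma_2,\dots,\sigma_{n-1})\prod_{1<j<n}c(\sigma_j,\sigma_n).
\]
Let $L'\subset\hat M_n$ be generated by $L$ and~$\theta(M_2\otimes M_{n-2})$.
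At the prime~$(z_1-z_2)$ we have $M_n=M_2\otimes M_{n-2}$, and $\theta$ is invertible there.
Hence $L'$ and~$\hat M_n$ agree at the prime~$(\beta)$, and so at all primes of height one.

By Proposition~\ref{rank-one}\,(3), we have $L'=N^2\oplus C'$ with
\[
  C'=N^2+\beta^{-1}(u\,\phi_t,\;u'\phi_{\eta t})\,N
\]
for certain units $u$,~$u'\in\hat R$.
The module~$N/\beta N$ is reflexive over~$\hat R/(\beta)$, and $\phi_t$ is generically invertible on it.
Thus $\phi_ty\in\beta N$ implies $y\in\beta N$.
Rescaling coordinates by units, we obtain the sequence~\eqref{presentation} with $C'$ in place of~$C$.

It remains to show that $C'$ is reflexive, for then $L'=\hat M_n$.
Let $\p\subset\hat R$ be prime.
On each sheet, the zero set of~$\phi_t$ is a union of hyperplanes~$z_j=q^{\pm1}z_n$, and so is that of~$\phi_{\eta t}$.
By~\eqref{zeros}, no index~$j$ occurs for both.
The common zeros of $\beta$, $\phi_t$ and~$\phi_{\eta t}$ therefore have codimension at least three.

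If $\beta\notin\p$ or~$\hgt\p\le2$, these three elements generate the unit ideal of~$B_\p$.
Then the sequence splits at~$\p$, and $C'_\p$ is reflexive.
Otherwise
\[
  \depth N_\p=1+\depth(N/\beta N)_\p\ge3,
\]
and the sequence gives $\depth C'_\p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
We already know that $M_1$ and~$M_2$ are projective, and we now check that $M_3$ is free at every point.
If $z_1\notin\{z_2,z_3\}$ or~$z_3\notin\{z_1,z_2\}$, this follows from~\eqref{support}.
Lemma~\ref{diagonal} covers the case~$z_1=z_2=z_3$.
The remaining points are of the form~\eqref{nested}.
There $N=B=\hat R^2$, and on each of the two sheets $\phi_t$ or~$\phi_{\eta t}$ is a unit by~\eqref{zeros}.
So \eqref{presentation} splits, and $\hat M_3$ is free.

Next we prove reflexivity by induction on~$n$.
If $\hgt\p\le2$, then all classes in Lemma~\ref{localization} have at most three elements, so that $(M_n)_\p$ is free.
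Let $\hgt\p\ge3$.
By induction, $M_1\otimes M_{n-1}$ is reflexive, and each filtration quotient of~$Q_n$ is reflexive over the coordinate ring of a hyperplane.
Both outer terms of~\eqref{sequence} thus have depth at least~$2$ at~$\p$, and so has~$M_n$.

The same sequence yields
\[
  \pd M_n\le\max\{\pd M_{n-1},\ \pd M_{n-2}+1\}.
\]
As $M_2$ and~$M_3$ are projective, we get $\pd M_n\le\lfloor n/2\rfloor-1$ for~$n\ge2$.

For the lower bound we use the action of~$Z'$.
Given $\sigma\in\D^n$, complete $M_n$ at the point~$z(\sigma)$.
Let $M_\sigma$ be the part lying on those sheets that are permutations of~$\sigma$.
It is non-zero, and it is a direct summand because $Z'$ separates the $S_n$-orbits in~$\D^n$.

Suppose that $\sigma=(t,\sigma',\eta t)$, that neither $t$ nor~$\eta t$ occurs in~$\sigma'$, and that $\sigma'$ meets both sets in~\eqref{zeros}.
We claim that
\begin{equation}\label{increase}
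  \pd M_\sigma\ge\pd M_{\sigma'}+1.
\end{equation}
Indeed, let $B_0$ be the local factor of~$B$ determined by~$\sigma'$, and let $N_0$ be the corresponding summand of~$N$.
It has projective dimension~$l=\pd M_{\sigma'}$, and the corresponding summand of~$C$ is~$M_\sigma$.
From~\eqref{presentation} we obtain
\[
  \Ext^{l+1}_{\hat R}(M_\sigma,\hat R)\cong
  \Ext^l_{\hat R}(N_0,\hat R)\big/(z_1-z_n,\phi_t,\phi_{\eta t})\Ext^l_{\hat R}(N_0,\hat R).
\]
All three elements lie in the maximal ideal of~$B_0$.
By Nakayama's lemma the right-hand side is non-zero, which proves~\eqref{increase}.

For~$n=2k$ we apply \eqref{increase} $k-1$~times to
\[
  \sigma=(t,\ \nu t,\ \dots,\ \nu^{k-1}t,\ \eta\nu^{k-1}t,\ \dots,\ \eta\nu t,\ \eta t)
\]
and find $\pd M_n\ge k-1$.
For odd~$n$ we append a generic last entry and use~\eqref{support}.

Finally, let $n\ge4$ and consider
\[
  \sigma=(t,\ \nu t,\ \nu^{-1}t,\ \eta t,\ \sigma_5,\ \dots,\ \sigma_n)
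\]
with generic $\sigma_5$,~\ldots,~$\sigma_n$.
Then $M_\sigma$ is not free by \eqref{support} and~\eqref{increase}.
Since $\eta\sigma$ is not a permutation of~$\sigma$, the involution~$\epsilon$ interchanges the two distinct summands $M_\sigma$ and~$M_{\eta\sigma}$.
Each eigenspace of~$\epsilon$ in~$\hat M_n$ therefore has a direct summand isomorphic to~$M_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{classification}]
Split the multiset~$\bs$ into parts $\bs^1$,~\ldots,~$\bs^r$ by grouping equal and Galois conjugate classes together.
Consider the component of the Jacquet module of~$\Sc(X_d)$ in the block~$\bs^1\times\dots\times\bs^r$.
The terms with~$k>0$ in Lemma~\ref{filtration} do not contribute, so this component is $\bigotimes_i\Sc(X_{d_i})_{\bs^i}$.
Depth and dimension are additive under external tensor products.
Hence we may assume~$r=1$.

If $\bs$ consists of copies of an invariant class, then the formula follows from Theorem~\ref{hecke} and the Auslander--Buchsbaum formula.

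Otherwise $\bs$ contains a non-invariant class~$[\rho]$ for some~$G_m$, and no classes besides $[\rho]$ and~$[\bar\rho]$.
Apply Lemma~\ref{filtration} with~$a=m$, and project to~$[\rho]$ in the first factor.
The term~$k=0$ vanishes now, so only~$k=m$ remains.
It is zero or induced from $\Sc(G_m)_{[\rho]\times[\bar\rho]}\otimes\Sc(X_{d-2m})_{\bs'}$ for a block~$\bs'$ of the same kind.
The first factor has depth and dimension~$1$.
By induction, $\Sc(X_d)_\bs$ is zero or has depth equal to its dimension.
This proves the theorem.

If $d\le3$, then all~$n_\rho$ are at most~$3$.
So $\Sc(X_d)$ is {\CM}, and so is its direct summand~$\Sc(G_d/U)$.
If $d\ge4$, we take for~$\rho$ the trivial character.
By Theorem~\ref{hecke}, the Iwahori-fixed vectors in~$\Sc(G_d/U)$ form a torsion-free $R$-module that is not projective, hence not {\CM}.
\end{proof}

\section{Spherical functions and Ext groups}\label{applications}

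The loss of depth is not visible on spherical vectors.
For unramified~$E/F$ the following is Hironaka's theorem~\cite{Hi}.

\begin{theorem}
Let $E/F$ be any quadratic extension and $K=\GL_n(\OO_E)$.
Then $\Sc(X_n)^K$ is free of rank~$2^n$ over the spherical Hecke algebra of~$G_n$.
\end{theorem}

\begin{proof}
Take for~$\rho$ the trivial character.
The spherical Hecke algebra is~$Z$, and $\Sc(X_n)^K$ is the direct summand of the $Z$-module~$M_n$ on which all~$T_i$ act as~$q$.
By Theorem~\ref{hecke} and Lemma~\ref{torsion-free}, it is reflexive over~$Z$ and stable under~$Z'$.
It is therefore reflexive over the finite extension~$Z'$ of~$Z$.

Generically, it consists of the invariants of the~$w_i$, which act semilinearly on the total ring of fractions of~$R'$.
By Galois descent, it has rank one on each component of~$\operatorname{Spec}Z'$.
The latter is a symmetric power of the smooth curve~$\D$, hence smooth.
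Thus $\Sc(X_n)^K$ is an invertible $Z'$-module, and so it is projective of rank~$2^n$ over~$Z$.
Since $Z$ is a polynomial ring with one variable inverted, the module is free~\cite{Sw}.
\end{proof}

We close with the homological multiplicities studied in \cite{AS2} and~\cite{Pr}.
As before, $\rho$ is an invariant cuspidal representation of~$G_m$.

\begin{theorem}
Let $n\ge2$.
For all representations~$\pi$ in the block~$\bs_n$ one has
\[
  \Ext^i_{G_{mn}}(\Sc(X_{mn}),\pi)=0\qquad\text{for $i\ge\lfloor n/2\rfloor$.}
\]
For~$i=\lfloor n/2\rfloor-1$ this group is non-zero for some irreducible~$\pi$ in~$\bs_n$.
\end{theorem}

\begin{proof}
The algebra~$\HH_n$ is finite and free over~$Z$.
Its global dimension is at most~$n$, because it describes a block of a $p$-adic group of split rank~$n$ \cite[Thm.~29]{Be}.
Let $M\ne0$ be a finitely generated $\HH_n$-module of projective dimension~$l$.
Then $\Ext^l(M,\pi)\ne0$ for some simple module~$\pi$, which is annihilated by a maximal ideal~$\n\subset Z$.

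If $M$ is projective over~$Z$, then $\n$ is generated by an $M$-regular sequence of length~$n$.
Hence $\Ext^{l+n}(M/\n M,\pi)\cong\Ext^l(M,\pi)\ne0$, which forces~$l=0$.
Applying this to the syzygies of~$M_n$, we see that its projective dimensions over $\HH_n$ and over~$Z$ coincide.
The latter equals~$\pd_RM_n$, so both claims follow from Theorem~\ref{hecke}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} A.~Aizenbud, E.~Sayag, \emph{On a Cohen--Macaulay property of spherical varieties}, preprint, \url{https://www.wisdom.weizmann.ac.il/~aizenr/4Publications/CM.pdf}.

\bibitem{AS2} A.~Aizenbud, E.~Sayag, \emph{Homological multiplicities in representation theory of $p$-adic groups}, arXiv:1709.09886.

\bibitem{AS3} A.~Aizenbud, E.~Sayag, \emph{A short proof of Hironaka's theorem on freeness of some Hecke modules}, arXiv:1709.08214.

\bibitem{AFP} C.~Allday, M.~Franz, V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6567--6589.

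\bibitem{AC} J.~Arthur, L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. \textbf{120}, Princeton Univ. Press, 1989.

\bibitem{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. \textbf{401}, Springer, 1974.

\bibitem{Be} J.~Bernstein, \emph{Representations of $p$-adic groups}, lecture notes written by K.~Rumelhart, Harvard University, 1992.

\bibitem{BP} R.~Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.

\bibitem{BK} C.~J. Bushnell, P.~C. Kutzko, \emph{Semisimple types in $\GL_n$}, Compositio Math. \textbf{119} (1999), 53--97.

\bibitem{CZ} M.~Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147.

\bibitem{DHS} P.~Delorme, P.~Harinck, Y.~Sakellaridis, \emph{Paley--Wiener theorems for a $p$-adic spherical variety}, arXiv:1410.2279.

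\bibitem{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{FLO} B.~Feigon, E.~Lapid, O.~Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 185--323.

\bibitem{Hi} Y.~Hironaka, \emph{Spherical functions and local densities on hermitian forms}, J. Math. Soc. Japan \textbf{51} (1999), 553--581.

\bibitem{LR} E.~Lapid, J.~Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. \textbf{120} (2003), 153--226.

\bibitem{Lu} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Pr} D.~Prasad, \emph{Homological aspects of branching laws}, arXiv:2302.03492.

\bibitem{Sa} Y.~Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compositio Math. \textbf{144} (2008), 978--1016.

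\bibitem{Sw} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

\end{thebibliography}

\end{document}
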